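# Magnetism of one-dimensional integrable spin-1 bosons at arbitrary interaction strength, without the string hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of the integrable one-dimensional spin-1 Bose gas with antiferromagnetic spin exchange, starting from its Hamiltonian. For every interaction strength and magnetization we prove that the energy is given by two coupled Fermi seas, one of polarized atoms and one of singlet pairs. The string hypothesis is not assumed. At every coupling there are exactly three phases, separated by continuous transitions at fields $0<H_{c1}<H_{c2}$. The known strong coupling expansions of these fields are the first terms of convergent series. At weak coupling we prove that $H_{c1}\sim128\sqrt2\,\pi e^{-3}n^2\sqrt\gamma\,e^{-2\pi\sqrt{2/\gamma}}$, where $n$ is the density and $\gamma$ is the dimensionless coupling.

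## I. INTRODUCTION

Optical traps confine all hyperfine components of an atomic gas and thereby give access to the magnetism of bosons. The mean-field phases of spin-1 condensates were described by Ho [1] and by Ohmi and Machida [2]. In one dimension (1D) quantum fluctuations change this picture, and exactly solvable models become important.

The 1D spin-1 gas is integrable when the density and spin couplings are equal. The model goes back to Kulish and Sklyanin [3]. Cao *et al.* [4] derived its Bethe ansatz (BA) equations and proposed a ground state of singlet pairs. Essler *et al.* [5] showed that at weak coupling the spin sector reduces to the $O(3)$ sigma model. They also expressed the spin gap as an integral of the dressed energy and found it to be exponentially small in the Fermi rapidity. Lee *et al.* [6] used the thermodynamic BA to find singlet, mixed and ferromagnetic phases at strong coupling, and expanded the critical fields in $1/\gamma$. Kuhn *et al.* [7] computed the phase boundaries numerically and studied quantum criticality. Recently Köper and Gasenzer [8] found a similar phase diagram in a four-component matrix model.

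These works assume that the complex roots form ideal strings and that the ground state is a particular string configuration. For real roots, such statements can be proved by combining Perron–Frobenius theory with continuation in a parameter [9–12]. That method needs a limit in which the ground state is easy to identify. Here even the dilute limit is a many-body problem, in which bound states of three or more atoms must be excluded.

In this paper we supply such a limit by treating the number of spin components as a continuous parameter. This proves the BA ground-state energy (Theorem 1) and gives the phase diagram at all couplings (Theorem 2). We then find the weak coupling spin gap, including its prefactor (Theorem 3).

## II. THE MODEL

We consider $N$ spin-1 bosons on a ring of length $L$. With $\hbar=2m=1$ the Hamiltonian is

$$\mathcal H=-\sum_j\partial_{x_j}^2+c\sum_{i<j}(1+\mathbf F_i\cdot\mathbf F_j)\,\delta(x_i-x_j),\qquad c>0. \tag{1}$$

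A field $H\ge0$ adds the term $-HS^z$. We write $n=N/L$ and $\gamma=c/n$, and denote by $E_L(N,S)$ the lowest eigenvalue of (1) with $S^z=S$. By $SU(2)$ symmetry, $E_L(N,S)$ is even in $S$ and nondecreasing in $|S|$. We choose the unit of length so that $c=4$, and restore $c$ in final formulas.

Let $P_{ij}$ exchange two spins, and let $U_{ij}$ be three times their singlet projector. Then $\mathbf F_i\cdot\mathbf F_j=P_{ij}-U_{ij}$, so for bosons the interaction is $c(2-U_{ij})\delta(x_i-x_j)$. After a change of phase of $|0\rangle$ we have $U=|\Omega\rangle\langle\Omega|$, with $\Omega=|{+-}\rangle+|00\rangle+|{-+}\rangle$.

With $e_t(x)=(x+it)/(x-it)$, the BA equations are [4]

$$e^{ik_jL}=\prod_{l\ne j}e_4(k_j-k_l)\prod_\alpha e_{-2}(k_j-\Lambda_\alpha),\qquad \prod_le_2(\Lambda_\alpha-k_l)=\prod_{\beta\ne\alpha}e_2(\Lambda_\alpha-\Lambda_\beta). \tag{2}$$

There are $N-S^z$ roots $\Lambda_\alpha$, and the energy is $\sum_jk_j^2$. An ideal singlet pair consists of the roots $k=\lambda\pm i$ and $\Lambda=\lambda\pm i$.

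## III. THE GROUND-STATE EQUATIONS

The indices $a,b=1,2$ refer to unpaired atoms and to pairs, whose masses are $(m_1,m_2)=(1,2)$. Let $a_t(k)=t/[\pi(t^2+k^2)]$, and define

$$K_{11}=a_g,\qquad K_{12}=K_{21}=a_{g+1}-a_1,\qquad K_{22}=a_{g+2}+a_g-a_2 . \tag{3}$$

Outside the Appendix, $g=4$. In Fourier space, with $q=e^{-|\omega|}$,

$$1-K=(1-q^4)\begin{pmatrix}1&q\\ q&1+q^2\end{pmatrix}. \tag{4}$$

Fix $Q_1,Q_2\ge0$. For $F=(F_1,F_2)$, let $F_a^-$ and $F_a^+$ be the parts of $F_a$ inside and outside $[-Q_a,Q_a]$. The dressing $F=f^{\rm dr}$ is the solution of $F=f+K*F^-$. It exists and is unique, because (4) is positive definite for $\omega\neq0$ and $K$ is compact on bounded intervals. Rescaling the intervals shows that it is analytic in $Q_a$, also at $Q_a=0$.

The root densities, particle densities and energy density are defined by

$$\rho=\Big(\frac1{2\pi},\frac1\pi\Big)^{\rm dr},\qquad n_a=\int\rho_a^-\,dk,\qquad \mathcal E=\int\big[k^2\rho_1^-+(2k^2-2)\rho_2^-\big]dk . \tag{5}$$

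The kernel $K$ changes sign, so even the positivity of $\rho$ needs a proof. Let $s(k)=1/[4\cosh(\pi k/2)]$, whose Fourier transform is $q/(1+q^2)$. Row operations on (4) give

$$\begin{aligned}F_1&=f_1-s*f_2+s*F_2^++a_2*F_1^-,\\ F_2&=f_2-a_1*f_1+a_1*F_1^++a_4*F_2^- .\end{aligned} \tag{6}$$

For odd functions of linear growth, the convolutions with $a_1$ are principal values.

**Lemma 1.** *For all $Q_1,Q_2\geq0$ we have $\rho_1>0$ and $\rho_2\ge1/2\pi$. Both components of $(2k,4k)^{\rm dr}$ are positive for $k>0$.*

*Proof.* For $\rho$, the source terms in (6) are $0$ and $1/2\pi$. Hence $\rho\ge0$ implies the stated bounds. The set of $(Q_1,Q_2)$ for which $\rho>0$ is therefore closed. It is also open, since $\rho$ is continuous in the supremum norm and has positive limits at infinity. It contains the origin, so it is the whole quadrant.

For $F=(2k,4k)^{\rm dr}$, the source terms are $0$ and $2k$. On odd functions each kernel $h$ in (6) acts on the half-line as $h(k-k')-h(k+k')$. This is positive, and remains so after division by $k$ as $k\to0$. The same argument now applies to $F/k$. ∎

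For even $f$ and $h$, the symmetry of $K$ gives

$$\partial_{Q_b}\sum_a\int f_a\,(h^{\rm dr})_a^-\,dk=2f_b^{\rm dr}(Q_b)\,h_b^{\rm dr}(Q_b). \tag{7}$$

If an even function $f^{\rm dr}$ vanishes at both Fermi points, integration by parts gives $(f^{\rm dr})'=(f')^{\rm dr}$. For constant $f$ this forces $f=0$. Hence the dressed charge matrix $\xi_{ab}=(\mathbf e_a^{\rm dr})_b(Q_b)$ is invertible, where $\mathbf e_a$ are the unit vectors. There are therefore unique $\mu_1,\mu_2$ for which the dressed energies

$$\varepsilon=(k^2-\mu_1,\;2k^2-2-\mu_2)^{\rm dr}$$

satisfy $\varepsilon_a(Q_a)=0$. We then have $\varepsilon'=(2k,4k)^{\rm dr}$. By Lemma 1, $\varepsilon_a$ is negative inside its Fermi sea and positive outside.

**Lemma 2.** *The map $(Q_1,Q_2)\mapsto(n_1,n_2)$ is an analytic diffeomorphism of $[0,\infty)^2$. As a function of the densities, $\mathcal E$ satisfies*

$$\frac{\partial\mathcal E}{\partial n_a}=\mu_a,\qquad \mathrm{Hess}\,\mathcal E=(\xi^{-1})^{T}\,\mathrm{diag}\Big(\frac{\varepsilon_b'(Q_b)}{2\rho_b(Q_b)}\Big)\,\xi^{-1}. \tag{8}$$

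*Proof.* By (7), $\partial n_a/\partial Q_b=2\xi_{ab}\rho_b(Q_b)$, which is invertible. Also $n_a=0$ exactly when $Q_a=0$, and there $\xi_{aa}=1$. The map is thus a local diffeomorphism of the closed quadrant.

Lemma 1 gives $Q_2\le\pi n_2$, and $\rho_1\ge1/2\pi-a_1*\rho_2^-$ gives $Q_1\le\pi(n_1+n_2)$. So the map is proper. It is therefore a covering of a simply connected set, and hence a bijection.

Equation (7) and $\varepsilon_b(Q_b)=0$ give $d\mathcal E=\sum_a\mu_a\,dn_a$. They also give

$$d\varepsilon=-\sum_a\mathbf e_a^{\rm dr}\,d\mu_a,\qquad \varepsilon_b'(Q_b)\,dQ_b=\sum_a\xi_{ab}\,d\mu_a, \tag{9}$$

from which the Hessian follows. ∎

Our main result is that $\mathcal E$ is the true ground-state energy density.

**Theorem 1.** *For each $\bar n>0$ there are $L_1$ and $C$ such that, for $L\ge L_1$ and all even integers $0\le N_1,N_2\le\bar nL$,*

$$\big|E_L(N_1+2N_2,\,N_1)-L\,\mathcal E(N_1/L,\,N_2/L)\big|\le C/L .$$

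*Moreover, this eigenvalue equals $\sum_jk_j^2$ for an exact solution of (2) with $N_2$ pairs, whose string deviations are at most $e^{-L/C}$.*

The proof is given in the Appendix.

## IV. QUANTUM PHASE TRANSITIONS AND MAGNETISM

At total density $n$, define

$$\begin{aligned}H_{c1}&=\int s(k)\,\varepsilon_2^+(k)\,dk&&\text{at }(n_1,n_2)=(0,n/2),\\ H_{c2}&=\mu_1+1+\frac12\int(a_1-a_5)(k)\,\varepsilon_1^-(k)\,dk&&\text{at }(n_1,n_2)=(n,0).\end{aligned} \tag{10}$$

Formulas of this type were obtained from the string hypothesis in Refs. [5,7]. We write $\mu=\mu_2/2$ for the chemical potential.

**Theorem 2.** *Let $c>0$, and let $N\to\infty$ through multiples of four with $N/L\to n>0$. In the ground states of $\mathcal H-HS^z$, the ratio $S^z/N$ converges to a function $m^z(H)$ with the following properties.*

1. *$m^z=0$ for $H\le H_{c1}$, and $m^z=1$ for $H\ge H_{c2}$. On $[H_{c1},H_{c2}]$ it is analytic with positive derivative.*
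2. *$0<H_{c1}<c^2/16<H_{c2}$. As $n$ grows, $H_{c1}$ strictly decreases and $H_{c2}$ strictly increases.*
3. *The one-sided slopes at the critical fields are*
$$n\frac{\partial m^z}{\partial H}\Big|_{H_{c1}}=\frac{d\mu/dn}{(dH_{c1}/dn)^2},\qquad n\frac{\partial m^z}{\partial H}\Big|_{H_{c2}}=\frac{d\mu_1/dn}{(dH_{c2}/dn)^2},$$
*where derivatives with respect to $n$ are taken along the phase boundary.*
4. *$E_L(N,4)-E_L(N,0)\to4H_{c1}$.*

*Proof.* Theorem 1 covers the sectors with $S^z$ divisible by four, and monotonicity in $|S^z|$ controls the others. So $n_1=nm^z$ minimizes $\mathcal E(n_1,(n-n_1)/2)-Hn_1$. By (8) and Lemma 1 this function is strictly convex. The field $\mu_1-\mu_2/2$ that corresponds to $n_1$ is analytic and strictly increasing on $[0,n]$.

To find the values at the endpoints, put $\mu_1=\mu+H$. The first identity in (6) becomes

$$\varepsilon_1=-H+s*\varepsilon_2^++a_2*\varepsilon_1^- .$$

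At $Q_1=0$, the condition $\varepsilon_1(0)=0$ gives the first formula in (10), which is strictly positive. At $Q_2=0$, the condition $\varepsilon_2(0)=0$ gives the second formula. Along these two boundaries, (9) yields

$$\frac{dH_{c1}}{d\mu}=-2\pi\rho_1(0)<0,\qquad \frac{dH_{c2}}{d\mu_1}=\pi\rho_2(0)>0. \tag{11}$$

By (8), $\mu$ and $\mu_1$ respectively increase with $n$ there. Both fields tend to $1=c^2/16$ as $n\to0$, which proves item 2.

On each boundary the Hessian has rank one, so $\mathcal E_{11}\mathcal E_{22}=\mathcal E_{12}^2$, where subscripts denote derivatives. Substituting this in $\partial H/\partial n_1=\mathcal E_{11}-\mathcal E_{12}+\mathcal E_{22}/4$ gives item 3 and the positivity of the endpoint slopes. Item 4 follows from the $O(1/L)$ error in Theorem 1. ∎

The magnetization therefore starts linearly at every coupling. The same mechanism for a finite onset susceptibility is known for spin-gapped fermions [13].

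Since $\mathcal E$ is analytic at the origin, $H_{c1}/c^2$ and $H_{c2}/c^2$ have convergent expansions in $1/\gamma$. To the order considered in Ref. [6], one may replace the kernels by their values at zero. This gives

$$\mathcal E=\frac{\pi^2n_1^3}{3\big(1-\frac{32n_2-10n_1}{5c}\big)^2}+\frac{\pi^2n_2^3}{6\big(1-\frac{48n_1+5n_2}{15c}\big)^2}-\frac{c^2n_2}8+O\Big(\frac{n^6}{c^3}\Big),$$

which reproduces the critical fields found there.

## V. THE WEAK COUPLING LIMIT

**Theorem 3.** *As $\gamma\to0$,*

$$H_{c1}=\frac{128\sqrt2\,\pi}{e^3}\,n^2\sqrt\gamma\;e^{-2\pi\sqrt{2/\gamma}}\,[1+o(1)],\qquad H_{c2}=n^2\gamma\,[1+o(1)]. \tag{12}$$

The proof for $H_{c1}$ requires the Fermi rapidity up to an error $o(1)$, because it enters an exponent. The problem resembles that of the circular capacitor [14].

### A. The edge of the Fermi sea

Set $Q_1=0$, $Q=Q_2$ and $u=\pi\rho_2^-$. Then $Au=1$ on $[-Q,Q]$, where $A=(1+q^2)(1-q^4)$, and $n=(2/\pi)\int u$.

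We compare $u$ with $u_0=\frac18\sqrt{Q^2-k^2}$, taken to be zero for $|k|>Q$. This function solves $8|\omega|u_0=1$ on the interval. Put $R_t=\sqrt{Q^2-(k+it)^2}$. Harmonic extension gives $8\,a_t*u_0=\mathrm{Re}\,R_t-t$, so on the interval

$$r:=1-Au_0=-\tfrac18\,\mathrm{Re}\,(R_0+R_2-R_4-R_6),\qquad |r|\le C\sqrt Q\,(1+d)^{-3/2},$$

where $d=Q-|k|$. The bound follows from Taylor's formula in $t$, whose linear terms are imaginary.

For $f$ supported in the interval,

$$\langle f,Af\rangle\ge\langle f,(1-a_4)f\rangle\ge C^{-1}\int\frac{f^2}{1+d}\,dk. \tag{13}$$

The difference $\phi=u-u_0$ solves $A\phi=r$, so (13) gives $\langle\phi,A\phi\rangle\le CQ$. Consequently $8\phi(Q-x)/\sqrt{2Q}$ is bounded in the energy norm and in $L^2(dx/(1+x))$.

Any weak limit $\varphi$ is supported on $x\ge0$ and solves $A(\sqrt{x_+}+\varphi)=0$ for $x>0$. It is unique in this class. Indeed, cutoffs of a function in $L^2(dx/(1+x))$ with finite energy converge in the energy norm, so the difference of two solutions has zero energy.

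We find $\varphi$ by Wiener–Hopf factorization. We have $A=8|\omega|\,|W(i\omega)|^2$, where

$$W(p)=\frac{\Gamma(1+p/\pi)}{\Gamma(1+2p/\pi)^2}\,2^{4p/\pi}\Big(\frac p{\pi e}\Big)^{3p/\pi}.$$

This function is analytic and nonzero for $\mathrm{Re}\,p>0$, and behaves as $(8p)^{-1/2}$ at infinity. Near zero,

$$W=1+p\Big(\frac3\pi\ln p+b\Big)+O(p^2\ln^2p),\qquad b=\frac3\pi(\gamma_E-1-\ln\pi)+\frac4\pi\ln2,$$

where $\gamma_E$ is Euler's constant. The Laplace transform of $\varphi$ is

$$\hat\varphi(p)=\Gamma(\tfrac32)\,p^{-3/2}\,[1/W(p)-1].$$

To verify this, note that it has finite energy. The transform of $A(\sqrt{x_+}+\varphi)$ is then $4\sqrt\pi\sqrt{-p}\,W(-p)/p$, which belongs to a function supported on $x\le0$.

Now $\pi\rho_2=1+K_{22}*u$. It follows that $\pi\rho_2(Q+y)/\sqrt Q$ is uniformly bounded for $y\ge0$ and converges pointwise. The limit has Laplace transform $\sqrt{\pi/2p}\;W(p)$. We evaluate this at $p\to\infty$ and at $p=\pi/2$, and use $\rho_1=s*\rho_2^+$ from (6):

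$$\pi\rho_2(Q)\sim\frac{\sqrt{\pi Q}}4,\qquad \pi\rho_1(0)\sim\sqrt{\frac{\pi Q}2}\;e^{-3/2-\pi Q/2}. \tag{14}$$

### B. The density

We have exactly $\int u=\pi Q^2/16+\int u_0r+\int\phi r$. By weak convergence and the bound on $r$,

$$\int\phi r=\frac Q{16}\langle\varphi,A\varphi\rangle+o(Q)=\frac Q8\int_0^\infty\frac{|1-W(i\omega)|^2}{\omega^2}\,d\omega+o(Q).$$

Parseval's identity gives

$$\int u_0r=\frac{\pi Q^2}8\int_0^\infty\frac{1-|W(i\omega)|^2}{\omega}\,J_1^2(Q\omega)\,d\omega .$$

We split this integral at a small $\eta$. Below $\eta$ we use $1-|W|^2=3\omega+O(\omega^2)$ and $\pi\int_0^TJ_1^2=\ln8T+\gamma_E-2+o(1)$. Above $\eta$, $J_1^2$ averages to $1/(\pi Q\omega)$. The sum of the two corrections is then

$$\frac{3Q}8(\ln8Q\eta+\gamma_E-2)+\frac Q4\int_\eta^\infty\frac{1-\mathrm{Re}\,W(i\omega)}{\omega^2}\,d\omega+O(\eta Q)+o(Q).$$

Closing the contour in $\mathrm{Re}\,p>0$ shows that the last integral equals $-\frac32\ln\eta-\frac\pi2b+o(1)$ as $\eta\to0$. Hence

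$$\sqrt{8n}=Q+\frac3\pi\Big(\ln8\pi Q-1-\frac43\ln2\Big)+o(1). \tag{15}$$

### C. The critical fields

On the interval, $A\rho_2'=\rho_2(Q)[K_{22}(k+Q)-K_{22}(k-Q)]$. Pairing this with $\varepsilon_2'=(4k)^{\rm dr}$ gives $\rho_2(Q)\,\varepsilon_2'(Q)=n$. By (9), (14) and (15),

$$\frac{d\mu}{dQ}=\frac n{2\pi\rho_2(Q)^2}\sim Q .$$

By (9), $\varepsilon_2^+(k)$ decreases with $Q$, and it vanishes once $Q>|k|$. So $H_{c1}\to0$, and we can integrate (11) from $Q=\infty$:

$$H_{c1}\sim\sqrt{8/\pi}\;Q^{3/2}e^{-3/2-\pi Q/2}\sim16\pi e^{-3}(8n)^{3/2}e^{-\pi\sqrt{2n}} .$$

With $\gamma=4/n$, this is the first formula in (12).

At $Q_2=0$, $\rho_1$ is the Lieb–Liniger density. It satisfies $\rho_1\ge1/2\pi$ and $\int_{|k|>Q_1}(\rho_1-1/2\pi)\,dk=Q_1/\pi$. Equations (6) and (11) then give

$$\frac{dH_{c2}}{d\mu_1}=\frac12+\pi\,(a_1*\rho_1^+)(0)=\frac12+O(1/Q_1).$$

Since $\mu_1\sim2cn$ at weak coupling [9,14], we obtain $H_{c2}\sim cn$. ∎

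The following heuristic check is not part of the proof. With $v^2=2cn$, the Bogoliubov modes are $\omega_0^2=k^2(k^2+v^2)+H^2$ and $\omega_\pm^2=k^2(k^2+v^2\pm2H)$. Including their zero-point energy, the field lowers the energy density by

$$\frac{H^2}{4\pi v}\Big[2\pi\sqrt{2/\gamma}+\ln\frac H{4v^2}+\frac32\Big].$$

For the $O(3)$ sigma model with mass gap $\Delta$, the bracket is $\ln(H/\Delta)+\ln\ln(H/\Delta)+\ln(8/e)-\frac12$ [15]. Equating the two gives $\Delta=H_{c1}$, with the same prefactor as in (12).

## VI. CONCLUSION

We have derived the zero-temperature equation of state of the integrable spin-1 Bose gas from its Hamiltonian. The singlet, mixed and ferromagnetic phases found at strong coupling persist at all couplings, and no other phase or first-order transition occurs. The spin gap decreases monotonically from $c^2/16$ to the exponentially small value (12).

The results are restricted to the integrable line. The gap established here is the width of the zero-magnetization plateau, equivalently the limit in item 4 of Theorem 2. We have not treated the lowest triplet level or correlation functions.

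## APPENDIX: PROOF OF THEOREM 1

We first identify the ground state on a very long ring (Sec. 2), by continuation from a model with many spin components. We then construct an exact solution of (2) from infinite $L$ down to any prescribed density (Sec. 3). Finally we match the two (Sec. 4).

We use the following form of the Earle–Hamilton theorem [16]. A holomorphic map of a polydisc into the concentric polydisc of half the radii has a unique fixed point. This point is nondegenerate, so it depends analytically on parameters.

### 1. A deformation of the model

Fix even $N_1,N_2$, and let $N=N_1+2N_2$. A *diagram* is a set of $N_2$ disjoint links among the points $1,\dots,N$. The other points are *free*. Let $\mathcal M$ be the space with the diagrams as an orthonormal basis. The operator $P_{ij}$ exchanges two points, and $U_{ij}$ acts as follows.

- If $i$ and $j$ are linked, it multiplies by a parameter $\nu$.
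- If both are free, it gives zero.
- Otherwise it links $i$ to $j$ and links their former partners to each other. If there is only one former partner, that point becomes free.

This is a module of the Brauer algebra [17]. For integer $\nu$, place the invariant tensor of $O(\nu)$ on each link and a fixed null vector on each free point. This map into $(\mathbb C^\nu)^{\otimes N}$ turns $P$ and $U$ into exchange and contraction, and it is injective for large $\nu$. Identities for $O(\nu)$ tensors that are rational in $\nu$ therefore hold on $\mathcal M$. For $\nu=3$ we call the map $\iota$. It places $\Omega$ on the links and $|+\rangle$ on the free points.

On permutation-symmetric $\mathcal M$-valued functions, define

$$\mathcal H_g=-\sum_j\partial_{x_j}^2+g\sum_{i<j}(2-U_{ij})\,\delta(x_i-x_j),\qquad \nu=2+\frac4g,\quad 0<g\le4 .$$

This operator need not be self-adjoint. Its form is sectorial on $H^1$, its resolvent is compact, and after rescaling it is analytic in $g$ and $L$.

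The off-diagonal entries of the interaction are nonpositive, so the semigroup preserves positivity. Permutations act transitively on the diagrams, so a symmetric function is determined by one component on the connected torus. The semigroup is therefore irreducible.

By the Krein–Rutman theorem, the eigenvalue $E(g,L)$ of least real part is real and algebraically simple, and its eigenfunction is strictly positive. Hence $E(g,L)$ is analytic in both arguments [18].

At $g=4$, the map $\iota$ sends this eigenfunction to an eigenfunction of (1). The image is strictly positive, since every spin configuration with $S^z=N_1$ occurs in the image of some diagram. The self-adjoint operator (1) has a nonnegative ground state in this sector, which cannot be orthogonal to that image. Thus

$$E(4,L)=E_L(N,N_1). \tag{A1}$$

The two-body boundary conditions of $\mathcal H_g$ give the $O(\nu)$ scattering matrix [3,19]

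$$S(u)=\frac u{u+ig}R(u),\qquad R(u)=1-\frac{ig}uP+\frac{ig}{u-2i}U .$$

It obeys the Yang–Baxter equation and $S(u)S(-u)=1$. Write $S_{jl}=S_{jl}(k_j-k_l)$, and define the commuting operators

$$Z_j=S_{j,j-1}\cdots S_{j1}\,S_{jN}\cdots S_{j,j+1}.$$

Suppose that the $k_j$ are distinct and all $S_{jl}$ are finite. By Yang's construction [20], $\sum_jk_j^2$ is an eigenvalue of $\mathcal H_g$ whenever

$$e^{ik_jL}Z_j\psi=\psi\quad\text{for all }j,\text{ with some }\psi\ne0. \tag{A2}$$

We give the points $2j-1$ and $2j$ the rapidities $k_j^\mp=x_{2j}\mp(i+\delta_j/2)$, for $j\le N_2$. The remaining points get the rapidities $x_{1j}$. Let $\psi_0$ be the diagram with the links $(2j-1,2j)$.

If $j$ and $j'$ are linked, then $R_{jl}(u)$ acts as $R_{j'l}(2i-u)$. Together with $R(u)R(-u)=1+g^2/u^2$, this shows that an ideal pair scatters by a scalar. On a link $(-,+)$ with rapidities $\lambda\mp i$,

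$$S_{l+}S_{l-}=\sigma(k_l-\lambda),\qquad S_{-l}S_{+l}=\sigma(\lambda-k_l),\qquad \sigma=e_1/e_{g+1}. \tag{A3}$$

At $\delta=0$, the vector $\psi_0$ is therefore an eigenvector of $Z_l$ for each free point $l$, and of each product $Z_{2j-1}Z_{2j}$. In that product the singular factors cancel. The corresponding conditions (A2) take the logarithmic form

$$\Phi_{aj}(x):=\frac{m_aL}{2\pi}x_{aj}+\sum_{b,l}\theta_{ab}(x_{aj}-x_{bl})-I_{aj}=0, \tag{A4}$$

where $\theta_{ab}(x)=\int_0^xK_{ab}$ with the kernels (3). We choose $I_{aj}=j-(N_a+1)/2$.

### 2. The ground state on a long ring

In this section $N$ is fixed, $L$ is large and $L^{-3}\le g\le4$. Constants $C$ depend only on $N$.

*The ideal strings.* The map $\Phi$ is a gradient. Since $K_{ab}\ge-a_1-a_2$, its Hessian is at least $L/2\pi-C$. So (A4) has a unique real solution $x^*=O(1/L)$, analytic in $g$. It has three further properties.

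(a) Roots of the same species are at least $L^{-C}$ apart, because $|K_{ab}|\le C/g$ and the $I_{aj}$ are distinct.

(b) For $g\ge1/2$ we have $|x^*_{1j}-x^*_{2l}|\ge1/L$. Indeed, $x^*_{aj}=2\pi I_{aj}/(m_aL)+O(L^{-2})$, and all $I_{aj}$ are half-odd integers.

(c) $|x^*|^2\le Cg/L$. To see this, multiply (A4) by $x_{aj}$ and sum. Then use

$$\sum_jI_{aj}x_{aj}\le\tfrac12\sum_{j<l}|x_{aj}-x_{al}|,\qquad \frac{|x|}2-x\,\theta_{ab}(x)\le\frac g\pi+Cx^2\quad(a=b),$$

together with $|\theta_{12}(x)|\le C|x|$.

*The exact solution.* Put $Y_j=\delta_jZ_{2j}$. Consider a polydisc $|x-x^*|<L^{-C_1}$, $|\delta|<L^{-C_2}$, with $C_2\gg C_1\gg1$. By (a) and (b), the denominators $u+ig$ and $u-2i$ between different objects are at least $L^{-C}$ in modulus. Hence $Y_j$, $Z_{2j-1}Z_{2j}$ and $Z_l$ (for free $l$) are holomorphic there and bounded by $L^C$.

At $\delta=0$, the leftmost factor of $Y_j$ is $\frac{2ig}{2+g}U_{2j-1,2j}$. The $Y_j$ commute, so the range of $Y=\prod_jY_j$ lies in $\mathbb C\psi_0$.

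To compute $Y_j\psi_0$, we use (A3) for the other pairs. The factor $U$ then takes the trace of the product of $S$ matrices with the free points. On these points that product is triangular. Thus $Y_j\psi_0=y_j\psi_0$, where, with $u_l=x_{2j}+i-x_{1l}$,

$$y_j=\frac{2ig}{2+g}\prod_{l\ne j}\sigma(x_{2j}-x_{2l}+i)\prod_l\frac{u_l}{u_l+ig}\;\Big[\prod_l\Big(1-\frac{ig}{u_l}\Big)+\nu-2+\prod_l\Big(1+\frac{ig}{u_l-2i}\Big)\Big].$$

The bracket equals $2(1-g)^{N_1}+\nu-2+O(1/L)$. Since $N_1$ is even and $\nu\ge3$, we obtain $|y_j|\ge L^{-C}$.

So at $\delta=0$ the operator $Y$ has rank one and a nonzero eigenvalue. Throughout the polydisc it therefore has one simple eigenvalue of modulus at least $L^{-C}$, and all its other eigenvalues are $O(L^C|\delta|)$. The corresponding eigenvector $\psi=\psi_0+O(L^C|\delta|)$ is holomorphic, and it is a joint eigenvector of the commuting family.

For this vector, (A2) becomes the scalar system

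$$\tilde\Phi(x,\delta)=0,\qquad \delta_j=e^{ik_j^+L}\,y_j(x,\delta), \tag{A5}$$

where $\tilde\Phi=\Phi+O(L^C|\delta|)$. Since $|e^{ik_j^+L}|\le Ce^{-L}$, the map

$$(x,\delta)\mapsto\big(x-\Phi'(x^*)^{-1}\tilde\Phi,\;\;e^{ik^+L}y\big)$$

sends the polydisc into half of itself. Hence (A5) has a unique solution there, analytic in $g$. It has $\delta_j\ne0$, and both $\delta$ and $x-x^*$ are exponentially small. We denote its energy $\sum_jk_j^2$ by $E_B(g,L)$.

*Identification.* Take $L^{-3}\le g\le2L^{-3}$. All $S_{jl}$ are then finite and the rapidities are distinct, so $E_B$ is an eigenvalue of $\mathcal H_g$. By (c), $E_B=-2N_2+O(L^{-4})$.

Write $\mathcal H_g=\mathcal H_0+gV$, where $\mathcal H_0$ contains the kinetic energy and the potential $-4\delta(x_i-x_j)$ on each link. This self-adjoint operator describes noninteracting dimers and atoms. On symmetric functions its lowest eigenvalue is simple and exponentially close to $-2N_2$. Its gap is at least $2/L^2$.

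The perturbation $V$ is form-bounded by $\mathcal H_0+2N_2+1$, uniformly in $L$. Since $gL^2\to0$, the operator $\mathcal H_g$ has exactly one eigenvalue with real part below $-2N_2+L^{-2}$ [18]. Therefore $E_B(g,L)=E(g,L)$ on this interval.

Both sides are analytic on $[L^{-3},4]$. By (A1),

$$E_B(4,L)=E_L(N,N_1)\quad\text{for all }L\ge L_0(N). \tag{A6}$$

### 3. Exact roots at finite density

Now let $g=4$ and $N_a\le\bar nL$. In this section constants depend only on $\bar n$. Let $\rho$ be the solution (5) with $n_a=N_a/L$, which exists by Lemma 2.

*Coordinates.* Put $z_a(k)=\int_0^k\rho_a$, and introduce $w$ by

$$x_{aj}=z_a^{-1}\big((I_{aj}+w_{aj})/L\big),\qquad \|w\|_\infty<\tfrac14 .$$

The functions $\rho_a$ are analytic in a strip and bounded below on the real axis. So this definition makes sense for complex $w$, and $|x_{aj}-x_{al}|\ge|j-l|/(CL)$. Let $x^0$ be the value of $x$ at $w=0$.

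The midpoint rule and Taylor's formula give, uniformly in $w$,

$$\Phi=Jw+O(1/L),\qquad (Jw)_{aj}=w_{aj}-\sum_{b,l}\frac{K_{ab}(x^0_{aj}-x^0_{bl})}{L\rho_b(x^0_{bl})}\,w_{bl}. \tag{A7}$$

The inverse of $J$ is bounded in the supremum norm. To see this, regard the sum in (A7) as a smooth function $F$ of the variable $x^0_{aj}$. Inserting $w=Jw+F(x^0)$ and applying the midpoint rule gives

$$F-K*F^-=O\big(\|Jw\|+\|w\|/L\big).$$

Dressing is uniformly bounded for $n_a\le\bar n$, so $\|w\|\le C\|Jw\|$ for large $L$.

*String deviations.* Describe pair $j$ by its centre $x_{2j}$ and by

$$\alpha_j=k_j^+-\Lambda_j^--2i,\qquad \beta_j=\Lambda_j^+-k_j^--2i,\qquad \tau_j=\Lambda_j^+-\Lambda_j^--2i .$$

Then $\delta_j=\alpha_j+\beta_j-\tau_j$. We restrict $\alpha,\beta,\tau$ to have modulus below $L^{-3}$.

In the equations (2) for $k_j^+$, $k_j^-$ and $\Lambda_j^+$, we isolate the singular factors of pair $j$. These equations then read

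$$\alpha_j=F_j^+,\qquad \beta_j=F_j^-,\qquad \tau_j=\beta_jG_j ,$$

where $F_j^\pm$ and $G_j$ are holomorphic and nonzero. We replace the equation for $\Lambda_j^-$ by the combination of all four equations in which the internal factors of the pair cancel. At zero deviation, these combinations and the equations for the unpaired atoms reduce to (A4).

Each of the $O(L)$ remaining factors has logarithmic derivative $O(L)$. So the exact logarithmic equations are $\hat\Phi=0$, where

$$\hat\Phi=\Phi+O\big(L^2\max(|\alpha|,|\beta|,|\tau|)\big).$$

Up to factors $1+O(1/L)$, direct substitution gives

$$G_j=-\prod_l\frac{x_{2j}-x_{1l}-i}{x_{2j}-x_{1l}+3i},\qquad F_j^+=\frac{4i}3\,e^{ik_j^+L}\prod_le_{-4}(x_{2j}-x_{1l}+i)\prod_{l\ne j}\sigma(x_{2j}-x_{2l}+i). \tag{A8}$$

The formula for $F_j^-$ is obtained by replacing $i$ with $-i$ and $k_j^+$ with $k_j^-$. In particular, $G_j$ is bounded. Comparing the logarithms with integrals gives

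$$\ln|F_j^\pm|=-L\kappa(x^0_{2j})+O(\ln L),$$

$$\kappa=1-\ln\frac{|k+3i|}{|k+5i|}*\rho_1^--\ln\frac{|k+2i|\,|k+4i|}{|k|\,|k+6i|}*\rho_2^- .$$

The last kernel has Fourier transform $\pi(1-q^2)(1-q^4)/|\omega|$. This is $\pi\tanh\omega/\omega$ times the $(2,2)$ entry of (4). The integral equation for $\rho_2$ therefore turns $\kappa$ into

$$\kappa=\ln\coth\frac{\pi|k|}4*\rho_2^++\ln\frac{|k+3i|}{|k+i|}*\rho_1^- .$$

Both kernels are positive. By Lemma 1, $\kappa\ge1/C$ on $[-Q_2,Q_2]$.

*The fixed point.* For $L\ge L_1(\bar n)$, the map

$$(w,\alpha,\beta,\tau)\mapsto\big(w-J^{-1}\hat\Phi,\;F^+,\;F^-,\;F^-G\big)$$

sends the polydisc into half of itself. Its fixed point is an exact solution of (2). It has $w=O(1/L)$, and its deviations are nonzero and at most $e^{-L/C}$.

For fixed $N_1,N_2$, the solution is analytic on the whole half-line $L\ge\max(L_1,N_1/\bar n,N_2/\bar n)$. By the midpoint rule its energy is

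$$\hat E(L)=L\,\mathcal E(N_1/L,N_2/L)+O(1/L). \tag{A9}$$

### 4. Matching

Fix $N_1,N_2$ again and let $L\to\infty$. For the solution of Sec. 3, $\Phi(x)$ is exponentially small. Near the origin $\Phi'=\mathrm{diag}(m_aL/2\pi)+O(1)$, so $x-x^*$ is exponentially small as well. Hence this solution lies in the polydisc of Sec. 2.

By (A8) and the equation for $\Lambda_j^-$,

$$\beta_j\sim\alpha_j,\qquad \tau_j\sim-3^{-N_1}\alpha_j,\qquad \delta_j\sim(2+3^{-N_1})\,\alpha_j,\qquad L^{-C}\le e^L|\alpha_j|\le L^C. \tag{A10}$$

In particular, the $\Lambda_\alpha$ are distinct, no two of them differ by $2i$, and none equals $k_j$ or $k_j\pm2i$.

We use two standard facts from the algebraic BA for such roots.

- The Bethe vector $\mathbf b\in(\mathbb C^3)^{\otimes N}$ of a solution of (2) has $S^z=N_1$ and satisfies (A2) [4].
- The pairing of $\mathbf b$ with the dual Bethe vector is a nonzero multiple of the Jacobian, with respect to $\Lambda$, of the logarithm of the second set of equations in (2) [21].

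In this Jacobian, pair $j$ contributes the block

$$\begin{pmatrix}\tau_j^{-1}-\beta_j^{-1}&-\tau_j^{-1}\\-\tau_j^{-1}&\tau_j^{-1}-\alpha_j^{-1}\end{pmatrix},\qquad\text{with determinant }-\frac{\delta_j}{\alpha_j\beta_j\tau_j}.$$

All other contributions are $O(L^C)$. By (A10) the blocks dominate, so $\mathbf b\ne0$.

On $\mathbf b$, the operator $Y$ has the eigenvalue $\prod_j\delta_je^{-ik_j^+L}$, whose modulus is at least $L^{-C}$. The rank-one argument of Sec. 2 also applies to the $S^z=N_1$ subspace of $(\mathbb C^3)^{\otimes N}$. Indeed, $\iota\psi_0$ spans the vectors of that subspace that have a singlet on every link $(2j-1,2j)$. So $Y$ has only one eigenvalue of this size there, and its eigenvector is $\iota\psi$.

It follows that $\mathbf b\propto\iota\psi$ and that the roots solve (A5). By uniqueness and (A6),

$$\hat E(L)=E_B(4,L)=E_L(N,N_1)$$

for all sufficiently large $L$. The outer two members are analytic in $L$, so they agree on the whole half-line of Sec. 3. Equation (A9) now proves Theorem 1. ∎
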